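\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Finite-time blow-up up to the critical exponent\\ in fully parabolic flux-limited Keller-Segel\\ and Keller-Segel-fluid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In bounded three-dimensional domains, the system
\[
\left\{\begin{array}{l}
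n_t+u\cdot\na n=\Delta n-\na\cdot\big(nF(|\na c|^2)\na c\big),\\[1mm]
c_t+u\cdot\na c=\Delta c-c+n,\\[1mm]
u_t=\Delta u+\na P+n\na\Phi,\qquad \na\cdot u=0,
\end{array}\right.\qquad(\star)
\]
with $F(\xi)=K_F(1+\xi)^{-\alpha/2}$ is known to have only bounded solutions if $\alpha>\frac12$. We prove that finite-time blow-up occurs for every $\alpha\in(0,\frac12)$, as predicted by Winkler.

Our first result concerns radial solutions and applies to every bounded $F$ that lies above such a prototype. Any positive amount of cells placed sufficiently close to the origin causes blow-up, whatever the shape of the initial signal. Blow-up thus occurs for an $L^1$-open and dense set of radial initial densities. The proof uses no energy functional, and for the fluid-free system it reaches the critical exponent $\frac{N-2}{N-1}$ in every dimension $N\ge3$.

Our second result requires no symmetry. For every domain, every potential $\Phi$ and every total mass, we construct solutions of $(\star)$ and of its Navier-Stokes counterpart that blow up self-similarly at a prescribed interior point. If $\na\Phi$ does not vanish there, the fluid velocity becomes unbounded as well.
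\end{abstract}

\section{Introduction}

{\bf Flux limitation and its critical exponent.}\quad
We consider the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
n_t+u\cdot\na n=\Delta n-\na\cdot\big(nF(|\na c|^2)\na c\big), & x\in\Om,\ t>0,\\[1mm]
c_t+u\cdot\na c=\Delta c-c+n, & x\in\Om,\ t>0,\\[1mm]
u_t+\iota(u\cdot\na)u=\Delta u+\na P+n\na\Phi,\quad \na\cdot u=0,\qquad & x\in\Om,\ t>0,\\[1mm]
\frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0,\quad u=0, & x\in\partial\Om,\ t>0,\\[1mm]
(n,c,u)(\cdot,0)=(n_0,c_0,u_0), & x\in\Om,
\end{array}\right.
\end{equation}
in a smoothly bounded domain $\Om\subset\R^3$, where $\Phi\in W^{2,\infty}(\Om)$, $F\in C^2([0,\infty))$ and $\iota\in\{0,1\}$. It describes cells that are suspended in a fluid and follow a signal of their own production. The function $F$ models a weakened response to steep gradients, the standard choice being
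\begin{equation}\label{proto}
F(\xi)=K_F(1+\xi)^{-\frac\alpha2},\qquad \xi\ge0.
\end{equation}
We also consider the fluid-free Neumann problem for
\begin{equation}\label{KS}
n_t=\Delta n-\na\cdot\big(nF(|\na c|^2)\na c\big),\qquad c_t=\Delta c-c+n
\end{equation}
in $\Om\subset\R^N$. If $N=3$, $\Om$ is a ball and $\Phi$ is radial, then each radial solution of \eqref{KS} solves \eqref{0} with $u\equiv0$, because $n\na\Phi$ is a gradient.

When the signal equation is replaced by a Poisson equation, the number $\frac{N-2}{N-1}$ separates the exponents $\alpha$ that permit blow-up from those that enforce boundedness (\cite{WinCrit}; see also \cite{NT,Tello}, and \cite{ZL} for recent variants). The boundedness half of this dichotomy carries over to parabolic signal evolution (\cite{YL}). Winkler \cite{Win} extended it to \eqref{0} with $\iota=0$: all solutions are global and bounded if $|F(\xi)|\le K_F(1+\xi)^{-\alpha/2}$ with $\alpha>\frac12$. In the same paper he stated the expectation that blow-up occurs if $F(\xi)\ge k_F(1+\xi)^{-\alpha/2}$ with $\alpha<\frac12$. To our knowledge, no blow-up result for \eqref{0} or \eqref{KS} with \eqref{proto} has been available for any $\alpha\in(0,\frac12)$.

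The usual tools do not apply here. The blow-up criteria for fully parabolic systems in \cite{WinJMPA,CS,LinZ} rest on a Lyapunov functional, and none is known when $F$ is not constant. The parabolic-elliptic theory rests on a closed scalar equation for the cumulated mass, which is lost when the signal has a memory. In presence of an active fluid, Li and Zhou \cite{LZ} constructed blow-up in $\R^3$ for $F\equiv1$ and an elliptic signal equation. They perturb an explicit self-similar solution, and no such solution is at hand for \eqref{KS}.

Throughout the paper the initial data satisfy
\begin{equation}\label{init}
0\le n_0\in C^0(\overline\Om),\qquad 0\le c_0\in W^{1,\infty}(\Om),\qquad u_0\in D(A^\vartheta)\ \mbox{ for some }\vartheta\in(\tfrac34,1),
\end{equation}
where $A$ is the Stokes operator in $L^2_\sigma(\Om)$. The standard contraction argument (see \cite[Lemma 3.1]{Win} and \cite[Lemma 2.1]{WinCPDE}) gives a unique maximal classical solution on $[0,\tm)$. It satisfies $n\ge0$, $c\ge0$ and $\io n=\io n_0$. If $\tm<\infty$, then
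\begin{equation}\label{ext}
\limsup_{t\nearrow\tm}\Big\{\|n(\cdot,t)\|_{L^\infty}+\|c(\cdot,t)\|_{W^{1,\infty}}+\|A^\vartheta u(\cdot,t)\|_{L^2}\Big\}=\infty.
\end{equation}
The same holds for \eqref{KS}, where $\tm<\infty$ implies that $n$ itself is unbounded.

\medskip\noindent
{\bf Blow-up caused by concentration alone. Main results I.}\quad
Our first theorem assumes only that
\begin{equation}\label{F1}
k_F(1+\xi)^{-\frac\alpha2}\le F(\xi)\le K_F(1+\xi)^{-\frac{N-3}{2(N-2)}}\qquad\mbox{for all }\xi\ge0
\end{equation}
with positive $k_F$ and $K_F$. For $N=3$ the second inequality just says that $F$ is bounded.

\begin{theo}\label{T1}
Let $N\ge3$ and $\Om=B_R(0)\subset\R^N$, and let $F\in C^2([0,\infty))$ satisfy \eqref{F1} with
\[
\alpha<\frac{N-2}{N-1}.
\]
Then for all $L>0$ and $\eta>0$ there exist $r_0\in(0,R)$ and $C>0$ with the following property. If $r_*\in(0,r_0]$, and if $n_0$ and $c_0$ are radial functions as in \eqref{init} such that
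\begin{equation}\label{conc}
\io n_0\le L,\qquad \|c_0\|_{L^\infty(\Om)}\le L\qquad\mbox{and}\qquad\int_{B_{r_*}(0)}n_0\ge\eta,
\end{equation}
then the solution of the Neumann problem for \eqref{KS} satisfies
\[
\tm\le Cr_*^{\frac{N-2}{N-1}}\qquad\mbox{and}\qquad\limsup_{t\nearrow\tm}\|n(\cdot,t)\|_{L^\infty(\Om)}=\infty.
\]
\end{theo}

For $N=3$ this confirms the expectation from \cite{Win} for every bounded $F$. For general $N$ it covers \eqref{proto} with $\frac{N-3}{N-2}\le\alpha<\frac{N-2}{N-1}$. In contrast to the energy criteria known for $F\equiv1$, condition \eqref{conc} requires no correlation between $n_0$ and $c_0$; for instance, $c_0\equiv0$ is admissible. This makes blow-up generic in the following sense.

\begin{cor}\label{C1}
In the setting of Theorem \ref{T1}, fix a radial $c_0$ as in \eqref{init}, $m_0>0$ and $T>0$. Among the radial $n_0$ as in \eqref{init} with $\io n_0=m_0$, those for which $\tm<T$ contain a subset that is open and dense in the topology of $L^1(\Om)$.
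\end{cor}

\noindent
{\bf Blow-up in presence of an active fluid. Main results II.}\quad
A realistic potential destroys radial symmetry and sets the fluid in motion. Our second theorem shows that this never shifts the critical exponent. Here we assume that
\begin{equation}\label{F2}
F(\xi)=K_F\,\xi^{-\frac\alpha2}\big(1+O(\xi^{-\delta_0})\big)\qquad\mbox{as }\xi\to\infty
\end{equation}
with positive $K_F$ and $\delta_0$, which includes \eqref{proto}.

\begin{theo}\label{T2}
Let $\alpha\in(0,\frac12)$ and $\gamma:=\frac1{1-\alpha}$, and let $F\in C^2([0,\infty))$ satisfy \eqref{F2}. There exist $\sigma>0$ and a continuous radial function $U$ on $\R^3$, bounded above and below by positive multiples of $(1+|y|)^{-\gamma-1}$, such that the following holds.

Let $\Om\subset\R^3$ be a bounded domain with smooth boundary, $\Phi\in W^{2,\infty}(\Om)$, $\iota\in\{0,1\}$ and $x_0\in\Om$. Let $(n_0,c_0,u_0)$ satisfy \eqref{init} with $n_0\not\equiv0$, and let $\eps>0$, $p_1\in[1,\frac3{\gamma+1})$ and $p_2\in[1,\frac3\gamma)$. Then for each sufficiently small $T>0$ there are data $(\tilde n_0,\tilde c_0,u_0)$ as in \eqref{init} with
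\begin{equation}\label{close}
\io\tilde n_0=\io n_0\qquad\mbox{and}\qquad\|\tilde n_0-n_0\|_{L^{p_1}(\Om)}+\|\tilde c_0-c_0\|_{W^{1,p_2}(\Om)}<\eps
\end{equation}
for which the solution of \eqref{0} has $\tm=T$ and satisfies
\begin{equation}\label{asy}
\Big|n(x,t)-(T-t)^{-\frac{\gamma+1}2}U\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|\le C\big(|x-x_0|^2+T-t\big)^{-\frac{\gamma+1-\sigma}2}
\end{equation}
in $\Om\times(0,T)$ with some $C>0$. If $\na\Phi(x_0)\ne0$, then moreover
\begin{equation}\label{ublow}
\limsup_{t\nearrow T}\ (T-t)^{\frac{\gamma-1}2}\|u(\cdot,t)\|_{L^\infty(\Om)}>0.
\end{equation}
\end{theo}

Hence the number $\frac12$ in the boundedness theorem of \cite{Win} cannot be lowered for any domain, any potential or any mass. We do not claim that the solutions in Theorem \ref{T2} are stable, and we do not treat $\alpha=\frac12$.

\medskip\noindent
{\bf Methods.}\quad
The proof of Theorem \ref{T1} uses the cumulated mass $M$ of J\"ager and Luckhaus \cite{JL}. The difficulty is that $c_r$ has no sign, so that cells may be driven outward. We therefore apply the minimum principle to expressions that increase with both $M$ and $c$. At a spatial minimum of such an expression, the inequality $M_r\ge0$ limits the outward drift, and no information on its sign is needed elsewhere. This relies on the two diffusivities in \eqref{KS} being equal, a feature previously used in boundedness proofs such as \cite{WinLog}. Three arguments of this kind force $c(0,t)$ above a level that diverges in finite time.

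The proof of Theorem \ref{T2} is independent of this. We first construct a self-similar solution by matching a concentrated steady state to a perturbation of the singular one. For parabolic-elliptic systems this strategy goes back to \cite{HMV}; see also \cite{NWZ}, and \cite{CRS} for the semilinear heat equation. Here the profile equation has order four, and the matching requires two transversality properties, which we derive from Liouville's theorem. We then embed the profile into \eqref{0}. As in \cite{LZ}, which builds on \cite{MRRS}, we use only that the linearized flow has finitely many unstable directions and that the fluid is of lower order under scaling. The localization is a simple form of inner-outer gluing (cf.\ \cite{BDPM}).

\section{Radial blow-up. Proofs of Theorem \ref{T1} and Corollary \ref{C1}}\label{S2}

In this section the hypotheses of Theorem \ref{T1} are in force, and all times lie in $[0,\min\{1,\tm\})$. We may assume that $\alpha>0$, and we put $\gamma:=\frac1{1-\alpha}<N-1$. Constants may depend on $N,R,\alpha,k_F,K_F,L$ and $\eta$, but not on $r_*$ or otherwise on the data.

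With $r=|x|$ we write
\[
M(r,t):=\int_0^r\rho^{N-1}n(\rho,t)\,d\rho,\qquad g:=-c_r,\qquad h(g):=F(g^2)g,\qquad m:=\frac{\eta}{4|\partial B_1|}.
\]
Then $0\le M\le C$, $M(r_*,0)\ge4m$ and $M(R,t)\ge4m$. By \eqref{F1}, $h(g)$ has the sign of $g$, and
\begin{equation}\label{h}
|h(g)|\le K_F\min\big\{|g|,|g|^{\frac1{N-2}}\big\}\quad\mbox{for }g\in\R,\qquad h(g)\ge\frac{k_F}2g^{1-\alpha}\quad\mbox{for }g\ge1.
\end{equation}
Integrating the first equation in \eqref{KS} gives
\begin{equation}\label{M1}
M_t=M_{rr}+\Big(h(g)-\frac{N-1}r\Big)M_r.
\end{equation}
As a function of $(x,t)$, $M=|x|^N\int_0^1s^{N-1}n(sx,t)\,ds$ is of class $C^{2,1}$ for $t>0$, also at the origin. With $\Delta$ denoting the Laplacian in $\R^N$, we thus have
\begin{equation}\label{M2}
M_t-\Delta M\ge\Big(h(g)-\frac{2N}r\Big)M_r=\big(r^{N-1}h(g)-2Nr^{N-2}\big)n.
\end{equation}

\subsection{Pointwise estimates for the signal}

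We recall from \cite{EI} that the Neumann heat kernel $K$ of a smoothly bounded domain satisfies
\begin{equation}\label{gauss}
K(x,y,t)+\sqrt t\,|\na_xK(x,y,t)|\le Ct^{-\frac N2}e^{-\frac{|x-y|^2}{Ct}}\qquad\mbox{for }t\in(0,1].
\end{equation}

\begin{lem}\label{L1}
There is $C_0>0$ such that $c\le C_0r^{2-N}$. Moreover, for each $\beta>N-1$ there is $C(\beta)>0$ such that
\[
|c_r|\le C(\beta)\,d^{-\beta},\qquad\mbox{where }d=d(r,t):=\min\{r,R-r,\sqrt t\}.
\]
\end{lem}

\begin{proof}
By \eqref{gauss}, the mean of $K(\cdot,y,s)$ over the sphere $|x|=r$ is at most $C\min\{s^{-N/2},r^{1-N}s^{-1/2}\}$ for every $y$. The integral of this bound over $s>0$ is $Cr^{2-N}$. Since $c$ equals its spherical mean, Duhamel's formula and \eqref{conc} give the first claim.

Fix $T'<\min\{1,\tm\}$ and put $S:=1+\sup_{t\le T'}d^\beta|c_r|<\infty$. Consider a point $(r',t')$ with $t'\le T'$ and $d:=d(r',t')>0$, and let $Q_j:=\{|r-r'|<d/j,\ t'-d^2/j^2<t\le t'\}$. In $Q_2$ the drift coefficient in \eqref{M1} is bounded by $CSd^{-\beta}$. The interior gradient estimate for equations with bounded drift, applied on cylinders of radius $d^\beta/(8S)$, yields $M_r\le CSd^{-\beta}$ in $Q_4$.

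Define $\theta\in(0,1)$ by $\theta(\beta-1)=\beta-N+1$, and let $p:=\frac1{1-\theta}$. Since $\int M_r\,dr\le C$, on each time slice of $Q_4$ we have
\[
\|n\|_{L^p(dr)}\le Cd^{1-N}(Sd^{-\beta})^\theta.
\]
The function $z:=(r/r')^{(N-1)/2}c$ satisfies $|z|\le Cd^{2-N}$ and $|z_t-z_{rr}|\le C(n+d^{-N})$ in $Q_4$. The derivative of the one-dimensional heat kernel at time $s$ has $L^{p/(p-1)}$ norm $Cs^{\theta/2-1}$. The interior estimate for the heat equation therefore gives
\[
|z_r(r',t')|\le Cd^{-1}\sup_{Q_4}|z|+Cd^\theta\sup_t\|z_t-z_{rr}\|_{L^p(dr)}\le CS^\theta d^{-\beta}.
\]
The same bound follows for $|c_r(r',t')|$. Thus $S\le CS^\theta$, which bounds $S$ independently of $T'$.
\end{proof}

The next lemma says that trapped cells create signal, and that signal does not disappear at once.

\begin{lem}\label{L2}
For each $\theta\in(0,1]$ there is $b(\theta)>0$ with the following property. Let $0<\varrho\le\min\{1,\frac R2\}$ and $t\ge\theta^2\varrho^2$, and put $I:=[t-\theta^2\varrho^2,t]$.

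(i) If $M(\varrho,s)\ge\mu$ for all $s\in I$, then $c(r,t)\ge b(\theta)\mu\varrho^{2-N}$ for $r\le\varrho$.

(ii) If $c(\cdot,s)\ge k\ge0$ in $B_\varrho$ for some $s\in I$, then $c(r,t)\ge(1-(2N+2)\theta^2)k$ for $r\le\theta\varrho$.
\end{lem}

\begin{proof}
The Dirichlet heat kernel of $B_2$ has a positive lower bound on $\overline B_1\times\overline B_1\times[\theta^2/2,\theta^2]$. Scaling, comparison and Duhamel's formula give (i). For (ii), we compare $c$ in $B_\varrho\times[s,t]$ with the subsolution $(x,t')\mapsto k\big(1-\varrho^{-2}|x|^2-(2N+1)\varrho^{-2}(t'-s)\big)$.
\end{proof}

\subsection{From concentrated cells to a high signal level}

Our first minimum principle keeps a part of the population near the origin until it has produced a large signal.

\begin{lem}\label{L3}
If $r_*$ is sufficiently small, there are $\ell_0=C_1r_*^{\frac{N-2}{N-1}}$ and $t_0=C_2\ell_0^2$, with constants $C_1>0$ and $C_2>1$, such that
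\begin{equation}\label{start}
c(r,t)\ge2\ell_0^{2-N}\quad\mbox{or}\quad M(r,t)\ge2m
\end{equation}
whenever $r\in[0,R]$, $t\in[t_0-\ell_0^2,t_0]$ and $t<\tm$.
\end{lem}

\begin{proof}
Define $b_0>0$ by $K_F((N-2)b_0)^{1/(N-2)}=\frac12$, and $\lambda>0$ by $b_0\lambda^{N-1}=4mr_*^{N-2}$. We may assume that $\lambda\le1$. The function
\[
H:=M+\lambda^{N-2}c+b_0\lambda^{N-1}r^{2-N}
\]
is at least $4m$ for $t=0$ and for $r=R$, and it tends to $\infty$ as $r\to0$. By \eqref{M2},
\[
H_t-\Delta H\ge\Lambda M_r-\lambda^{N-2}c,\qquad\mbox{where }\Lambda:=h(g)-\frac{2N}r+\frac1r\Big(\frac\lambda r\Big)^{N-2}.
\]
Consider a point where $H_r=0$ and $H\le4m$. There we have
\begin{equation}\label{crit}
0\le M_r=\lambda^{N-2}g+(N-2)b_0(\lambda/r)^{N-1},
\end{equation}
so that $h(g)\ge-\frac1{2r}(\lambda/r)^{1/(N-2)}$ by \eqref{h}. If $r\le\frac\lambda{4N}$, this gives $\Lambda\ge0$. If $r>\frac\lambda{4N}$, it gives $\Lambda\ge-C/\lambda$. In the latter case $\Lambda<0$ is possible only if $h(g)<8N^2/\lambda$. Then $g\le C\lambda^{-\gamma}$ by \eqref{h}, and $M_r\le C\lambda^{N-2-\gamma}+C$ by \eqref{crit}. Since also $\lambda^{N-2}c\le4m$, in all cases
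\[
H_t-\Delta H>-E,\qquad E:=C\big(\lambda^{N-3-\gamma}+\lambda^{-1}\big).
\]
Thus $H+Et$ cannot attain a minimum below $4m$, and hence $H\ge4m-Et$.

Fix $y>0$ with $(C_0+b_0)y^{2-N}\le m$ and put $\varrho:=y\lambda$. Define $\ell_0$ by $\ell_0^{2-N}=b(1)m\varrho^{2-N}$, and let $t_0:=\varrho^2+\ell_0^2$. Since $\gamma<N-1$, we have $Et_0\le C(\lambda^{N-1-\gamma}+\lambda)\le m$ for small $r_*$. Lemma \ref{L1} now shows that $M(\varrho,t)\ge2m$ for $t\le t_0$. This is \eqref{start} for $r\ge\varrho$. For $r\le\varrho$, \eqref{start} follows from Lemma \ref{L2}\,(i) with $\theta=1$.
\end{proof}

\subsection{Driving the level to infinity}

Assume from now on that $\tm>t_0+\ell_0$. For $t<t_0+\ell_0$ let
\[
\ell=\ell(t):=\ell_0+t_0-t\qquad\mbox{and}\qquad k=k(t):=\ell^{2-N}.
\]
With $y_1:=(2C_0)^{1/(N-2)}$, Lemma \ref{L1} shows that
\begin{equation}\label{loc}
c(r,t)\ge\tfrac12k\quad\mbox{implies}\quad r\le y_1\ell.
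\end{equation}
We successively fix $a\in(0,\frac18]$, $\theta\in(0,1)$ and $\varsigma\in(0,1)$ such that
\begin{equation}\label{par}
\frac{5a}m\Big(K_F(2y_1)^{\frac1{N-2}}y_1^{N-1}+2Ny_1^{N-2}\Big)\le1,\qquad(2N+2)\theta^2\le\frac a2,\qquad b(\theta)\frac m5\varsigma^{2-N}\ge1,
\end{equation}
and we put $y_0:=\theta\varsigma$. None of these numbers depends on $r_*$. In the next three lemmas $r_*$, and hence $\ell_0$, is assumed to be sufficiently small. We shall show that the property
\begin{equation}\label{B}
c(r,t)\ge(1-2a)k(t)\qquad\mbox{for all }t\in[t_0,t_1]\mbox{ and }r\le y_0\ell(t),
\end{equation}
where $t_1\in[t_0,t_0+\ell_0)$, implies a strict version of itself.

First, taxis carries the cells into the region where the signal is close to the level $k$.

\begin{lem}\label{L4}
If \eqref{B} holds, then for $t\in[t_0,t_1]$ we have $M\ge m$ wherever $c\le(1-4a)k$.
\end{lem}

\begin{proof}
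Since $\alpha(N-1)<N-2$, we can fix $\beta>N-1$ such that $\delta:=N-2-\alpha\beta>0$. We then fix $p>3+2\beta/\delta$. For $t\in[t_0,t_1]$ and $y_0\ell\le r\le R$, let
\[
\omega:=\Big(\frac{y_0\ell}r\Big)^{N-1},\qquad\tau:=\frac{c-(1-4a)k}{ak}-\omega,\qquad H:=M-2m(1-\tau_+^p)+t-t_0.
\]
For $r=y_0\ell$ we have $\tau\ge1$ by \eqref{B}, and so $H\ge0$. Also $H\ge0$ for $r=R$ and, by \eqref{start}, for $t=t_0$.

Suppose that $H$ has a negative minimum. At the minimum point $\tau<1$, $H_r=0$ and $H_t-\Delta H\le0$. If $\tau\le0$ there, then $M_r=0$, and \eqref{M2} gives the contradiction $H_t-\Delta H\ge1$. Hence $0<\tau<1$. It follows that $\frac k2\le c\le k$, so that $y_0\ell\le r\le y_1\ell$ by \eqref{loc}. Therefore
\begin{equation}\label{tau}
\tau_t-\Delta\tau=\frac{n-c}{ak}-\frac{(N-2)c}{ak\ell}+(N-1)\omega\Big(\frac1\ell+\frac1{r^2}\Big)\ge-\frac C\ell+\frac1{C\ell^2}\ge0.
\end{equation}
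Put $s:=-\tau_r$. The equation $H_r=0$ reads $M_r=2mp\tau^{p-1}s$, so that $s\ge0$. Since $g=ak(s+(N-1)\omega/r)$, we infer that
\[
g\ge aks\qquad\mbox{and}\qquad\ell^{1-N}/C\le g\le C\ell^{-\beta}.
\]
The upper bound comes from Lemma \ref{L1}, because $t\ge t_0\ge\ell^2$. As $(N-1)(1-\alpha)>1$, the lower bound and \eqref{h} give $h(g)\ge4N/r$. Thus
\[
h(g)-\frac{2N}r\ge\frac{k_F}4g\cdot g^{-\alpha}\ge\frac{s}{C\ell^{\delta}}.
\]
Together with \eqref{M2} and \eqref{tau} this yields
\[
H_t-\Delta H\ge1+2mp\,\tau^{p-2}s^2\Big\{\frac\tau{C\ell^\delta}-(p-1)\Big\}.
\]
The expression in braces is negative only if $\tau\le C\ell^\delta$. Since $s\le C\ell^{-\beta}$, we obtain $H_t-\Delta H\ge1-C\ell^{\delta(p-2)-2\beta}>0$ in every case. This contradiction proves that $H\ge0$.

If now $c\le(1-4a)k$ at some point, then $r>y_0\ell$ by \eqref{B}, and $\tau\le0$. Hence $M\ge2m-\ell_0\ge m$.
\end{proof}

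Next, the level near the cells can be raised. This is achieved by a small convex tilt, whose outward effect is outweighed by signal production.

\begin{lem}\label{L5}
If \eqref{B} holds, then for $t\in[t_0,t_1]$ we have
\begin{equation}\label{alt}
M\ge\frac m5\quad\mbox{wherever}\quad c\le(1-a)k.
\end{equation}
\end{lem}

\begin{proof}
On the compact set $D:=\{(x,t)\in\overline\Om\times[t_0,t_1]:\ c\ge(1-4a)k\}$ we consider
\[
H:=c+k\Big(\frac{5a}mM-1-\frac{r^2}\ell\Big).
\]
By \eqref{loc}, in $D$ we have $r\le y_1\ell<R$ and $r^2/\ell\le a$. Hence $H\ge0$ where $c=(1-4a)k$, by Lemma \ref{L4}, and for $t=t_0$, by \eqref{start}.

At a negative minimum of $H$ we would therefore have $\na H=0$, $H_t-\Delta H\le0$ and $c\le2k$. The first of these gives $g\ge-2kr/\ell\ge-2y_1k$, and so $h(g)\ge-K_F(2y_1)^{1/(N-2)}/\ell$. Using \eqref{M2}, $k'=(N-2)k/\ell$ and \eqref{par}, we find that
\begin{align*}
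H_t-\Delta H&\ge n\Big\{1+\frac{5ak}m\big(r^{N-1}h(g)-2Nr^{N-2}\big)\Big\}-c+\frac k\ell\Big\{N+2-(N-1)\frac{r^2}\ell\Big\}\\
&\ge-2k+\frac{3k}\ell>0.
\end{align*}
Thus $H\ge0$ in $D$, which implies \eqref{alt} in $D$. Outside $D$, Lemma \ref{L4} applies.
\end{proof}

Finally, \eqref{alt} leads back to \eqref{B} with room to spare.

\begin{lem}\label{L6}
Let $t\in[t_0,t_0+\ell_0)$, and suppose that \eqref{alt} holds at all times in $[t_0-\ell_0^2,t]$. Then $c(r,t)>(1-2a)k(t)$ for $r\le y_0\ell(t)$.
\end{lem}

\begin{proof}
Let $\varrho:=\varsigma\ell(t)$ and $I:=[t-\theta^2\varrho^2,t]\subset[t_0-\ell_0^2,t]$. Suppose first that $c(\cdot,s)\ge(1-a)k(s)$ in $B_\varrho$ for some $s\in I$. Since $\ell(s)\le(1+\ell_0)\ell(t)$, Lemma \ref{L2}\,(ii) and \eqref{par} give
\[
c(r,t)\ge(1-\tfrac a2)(1-a)(1+\ell_0)^{2-N}k(t)>(1-2a)k(t)\qquad\mbox{for }r\le\theta\varrho=y_0\ell(t).
\]
If there is no such $s$, then \eqref{alt} and $M_r\ge0$ show that $M(\varrho,s)\ge\frac m5$ for all $s\in I$. In this case Lemma \ref{L2}\,(i) and \eqref{par} give $c(r,t)\ge k(t)$ for $r\le\varrho$.
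\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $r_*$ be so small that the above lemmas apply and $t_0+\ell_0<1$. Suppose that $\tm>t_0+\ell_0$. By \eqref{start}, \eqref{alt} holds on $[t_0-\ell_0^2,t_0]$. Lemma \ref{L6} thus gives \eqref{B} for $t_1=t_0$. Whenever \eqref{B} holds, Lemmas \ref{L5} and \ref{L6} show that it holds with strict inequality. By continuity, \eqref{B} therefore holds for all $t_1<t_0+\ell_0$. But then $c(0,t)\to\infty$ as $t\nearrow t_0+\ell_0<\tm$, which is impossible. Hence $\tm\le t_0+\ell_0\le Cr_*^{(N-2)/(N-1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Given $n_0$ and $\eps\in(0,1)$, apply Theorem \ref{T1} with $\eta:=\eps m_0/2$ and $L:=\max\{m_0,\|c_0\|_{L^\infty}\}$. Take $r_*$ so small that the bound for $\tm$ is less than $T$. Let $\zeta\ge0$ be continuous and radial, with mass $m_0$ and support in $B_{r_*}$. Then $(1-\eps)n_0+\eps\zeta$ is within $L^1$ distance $2\eps m_0$ of $n_0$, and every admissible density within distance $\eta$ of it satisfies \eqref{conc}.
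\end{proof}

\section{A backward self-similar solution}\label{S3}

From now on $N=3$ and $\alpha\in(0,\frac12)$, and the notation of Section \ref{S2} is no longer in use. We put
\[
q:=1-\alpha,\qquad\gamma:=\frac1q\in(1,2),\qquad\mu:=\gamma+1,\qquad\kappa:=2-\gamma\in(0,1),
\]
as well as $h_0(p):=K_F|p|^{-\alpha}p$ for $p\in\R^3$ and $\langle y\rangle:=(1+|y|^2)^{1/2}$. The symbol $\asymp$ denotes two-sided bounds with positive constants.

\begin{prop}\label{P}
There are radial functions $U\in C^0(\R^3)$ and $V\in C^1(\R^3)$ with
\[
U\asymp\langle y\rangle^{-\gamma-1},\qquad V\asymp\langle y\rangle^{1-\gamma},\qquad|\na V|\asymp|y|\langle y\rangle^{-\gamma-1}
\]
such that $\bar n:=|t|^{-\frac{\gamma+1}2}U(x/\sqrt{|t|})$ and $\bar c:=|t|^{-\frac{\gamma-1}2}V(x/\sqrt{|t|})$ satisfy
\begin{equation}\label{lim}
\bar n_t=\Delta\bar n-\na\cdot(\bar nh_0(\na\bar c)),\qquad\bar c_t=\Delta\bar c+\bar n\qquad\mbox{in }\mathcal D'(\R^3\times(-\infty,0)).
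\end{equation}
\end{prop}

With $r=|y|$, $D:=r\frac d{dr}$ and $K_Fa_0^q=\mu$, we substitute
\begin{equation}\label{sub}
U=\kappa a_0r^{-\mu}X(r),\qquad V=a_0\int_r^\infty\rho^{-\gamma}Y(\rho)\,d\rho.
\end{equation}
The first equation in \eqref{lim} and the radial derivative of the second then become
\begin{equation}\label{ode}
Dv=\cN(v)+z,\qquad Dz=\Gamma z+\frac{r^2}2Dv
\end{equation}
for $v=(X,Y)$. Here the first equation defines $z=(z_1,z_2)$, and
\[
\cN(v):=\big(\mu X(1-Y^q),\ \kappa(X-Y)\big),\qquad\Gamma:=\operatorname{diag}(\gamma,\mu).
\]
The constant $\one:=(1,1)$ corresponds to a singular steady state of \eqref{lim}. The linearization of \eqref{ode} there is
\begin{equation}\label{lin}
Dv=w,\qquad Dw=\Big(B+\Gamma+\frac{r^2}2\Big)w-\Gamma Bv,\qquad B:=\cN'(\one)=\begin{pmatrix}0&-\mu q\\ \kappa&-\kappa\end{pmatrix}.
\end{equation}
For solutions of \eqref{lin} we write $z:=w-Bv$. Since $\kappa<4\mu q$, the eigenvalues of $B$ are $\lambda=-\frac\kappa2+i\omega$ and $\bar\lambda$, with $\omega>0$.

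\subsection{Solutions bounded at infinity}

\begin{lem}\label{L7}
The real solutions of \eqref{lin} for which $|v|+r|w|$ is bounded near $r=\infty$ form a two-dimensional space $\cT$. For large $r$, their values at $r$ form a graph $w=S(r)v$ with bounded $S$.

For each $r_0>0$ there is a two-dimensional $C^1$ manifold $\mathcal M\subset\R^4$ through $(\one,0)$, with tangent space $\{\Theta(r_0):\Theta\in\cT\}$ at this point, such that each solution of \eqref{ode} with $(v,Dv)(r_0)\in\mathcal M$ satisfies $|v-\one|+r|Dv|\le\frac12$ on $[r_0,\infty)$.
\end{lem}

\begin{proof}
Solutions of \eqref{ode} with such behavior are characterized by
\[
v=v_\infty-\int_r^\infty w\,\frac{d\rho}\rho,\qquad w=\int_r^\infty e^{\frac{r^2-\rho^2}4}\big\{\Gamma\cN(v)-(\cN'(v)+\Gamma)w\big\}\frac{d\rho}\rho
\]
with $v_\infty\in\R^2$. We have $\int_r^\infty e^{(r^2-\rho^2)/4}\frac{d\rho}\rho\le2r^{-2}$. In the norm $\sup_{r\ge r_1}(|v|+r|w|)$, the integral terms therefore have Lipschitz constant $O(1/r_1)$ near $(\one,0)$. For large $r_1$ we obtain a unique solution for each $v_\infty$ near $\one$, depending smoothly on $v_\infty$.

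The linearized integral equations describe both $\cT$ and the derivative of this family at $v_\infty=\one$. Their solutions obey $|v-v_\infty|+|w|\le C|v_\infty|/r$, which gives the graph property. Transporting the family from $r_1$ to $r_0$ by the flow of \eqref{ode} gives $\mathcal M$.
\end{proof}

The point $r=0$ is a regular singular point of \eqref{lin}, with exponents $\lambda,\bar\lambda,\gamma,\mu$. No two of them differ by an even integer. The Frobenius method thus gives solutions $\Theta_\lambda$ and $\Theta_\mu$ of the form $r^\lambda$, respectively $r^\mu$, times an entire function of $r^2$. The leading coefficient of $\Theta_\lambda$ has $z=0$ and $v=v_0$, where $v_0$ is an eigenvector of $B$ to be fixed in Lemma \ref{L9}. The leading coefficient of $\Theta_\mu$ has $z=(0,1)$.

Likewise, the adjoint system
\begin{equation}\label{adj}
D\xi=(\Gamma B)^T\eta,\qquad D\eta=-\xi-\Big(B+\Gamma+\frac{r^2}2\Big)^T\eta
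\end{equation}
has a solution $(\xi,\eta)$ of the form $r^{-\gamma}$ times an entire function of $r^2$ for which
\begin{equation}\label{Xi}
\Xi(v,w):=\xi\cdot v+\eta\cdot w=r^{-\gamma}z_1+O\big(r^\kappa(|v|+|w|)\big)\qquad\mbox{as }r\to0.
\end{equation}
The quantity $\Xi$ is constant along solutions of \eqref{lin}, and it measures the mass flux through the origin. By \eqref{Xi}, its kernel in the real solution space is spanned by $\re\Theta_\lambda$, $\operatorname{Im}\Theta_\lambda$ and $\Theta_\mu$.

\begin{lem}\label{L8}
We have $\Theta_\mu\notin\cT$ and $\cT\not\subset\ker\Xi$.
\end{lem}

\begin{proof}
We begin with a general observation. Let $\Pi$ be an orthogonal projection, $A_0$ a matrix and $G\not\equiv0$ an entire vector function. Suppose that $r^sG(r^2)$ solves $D\Theta=(A_0+\frac{r^2}2\Pi)\Theta$ and grows at most polynomially as $r\to\infty$. Then $\zeta G'=\frac12(A_0-s)G+\frac\zeta4\Pi G$. Along $\zeta=te^{\pm i\varphi}$ with $\varphi\in[0,\pi]$, this gives
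\[
\frac d{d\varphi}|G|^2\le C|G|^2-\frac t2\sin\varphi\,|\Pi G|^2\le C|G|^2.
\]
Hence $|G(\zeta)|\le C|G(|\zeta|)|$, and $G$ is a polynomial by Liouville's theorem. If $d$ is its degree, its leading coefficient $G_d\ne0$ satisfies
\begin{equation}\label{top}
\Pi G_d=0\qquad\mbox{and}\qquad(I-\Pi)(A_0-s-2d)G_d=0.
\end{equation}

If $\Theta_\mu\in\cT$, we apply this to \eqref{lin} with $s=\mu$ and $\Pi(v,w)=(0,w)$. Then \eqref{top} gives $w_d=0$ and $(\mu+2d)v_d=0$, a contradiction.

If $\cT\subset\ker\Xi$, then $\xi=-S(r)^T\eta$ for large $r$. The pair $(\tilde\xi,\tilde\eta):=e^{r^2/4}(\xi,\eta)$ solves
\[
D\tilde\xi=\frac{r^2}2\tilde\xi+(\Gamma B)^T\tilde\eta,\qquad D\tilde\eta=-\tilde\xi-(B+\Gamma)^T\tilde\eta.
\]
Since $|\tilde\xi|\le C|\tilde\eta|$, the second equation shows that this pair grows at most polynomially. Now \eqref{top}, with $s=-\gamma$ and $\Pi(\xi,\eta)=(\xi,0)$, implies that $B+\Gamma-\gamma+2d$ is singular. But its determinant is $2d(2d+1-\kappa)+\mu q\kappa>0$.
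\end{proof}

\subsection{Solutions regular at the origin}

These will be perturbations of concentrated steady states. Let $W(r):=\min\{r^\mu,r^{-\kappa/2}\}$.

\begin{lem}\label{L9}
The equation $DQ=\cN(Q)$ has a solution on $(0,\infty)$ with $Q_1\asymp Q_2\asymp\min\{r^\mu,1\}$, $|DQ|\le CW$ and
\begin{equation}\label{Q}
Q(r)=\one+\re(r^\lambda v_0)+o(r^{-\kappa/2})\qquad\mbox{as }r\to\infty,
\end{equation}
where $Bv_0=\lambda v_0\ne0$. The evolution operator $E$ of $D\varphi=\cN'(Q)\varphi$ satisfies $|E(r,\rho)|\le CW(r)/W(\rho)$ for $\rho\le r$.
\end{lem}

\begin{proof}
Near $r=0$ we solve
\[
X=r^\mu\exp\Big(-\mu\int_0^rY^q\frac{d\rho}\rho\Big),\qquad Y=\kappa r^{-\kappa}\int_0^r\rho^\kappa X\frac{d\rho}\rho
\]
by contraction for $r^{-\mu}X\in[\frac12,1]$. Along the resulting solution, $x:=X/Y$ and $y:=Y^q$ satisfy
\[
D\Big\{x-\ln x+\frac\mu{q\kappa}(y-\ln y)\Big\}=-\kappa(x-1)^2.
\]
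The solution is therefore global and positive, and it tends to $\one$ by LaSalle's principle. Since $\one$ is a stable focus, $|Q-\one|$ decays like a power of $r$. The function $p:=r^{-B}(Q-\one)$ does not vanish and satisfies $|Dp|\le C|Q-\one||p|$ for $r\ge1$. So it has a nonzero limit, which proves \eqref{Q}.

On $(0,1]$, $\cN'(Q)$ differs by $O(r^{\mu q})$ from a constant matrix with eigenvalues $\mu$ and $-\kappa$. On $[1,\infty)$ it differs from $B$ by $O(r^{-\kappa/2})$. Both errors are integrable against $\frac{dr}r$, and Gronwall's lemma gives the bound for $E$.
\end{proof}

\begin{lem}\label{L10}
Let $b_0>0$, and put $\Theta_{\eps,b}:=\re(\eps^{-i\omega}\Theta_\lambda)+b\Theta_\mu$. There is $r_0>0$ such that for $\eps\in(0,r_0)$ and $|b|\le b_0$, \eqref{ode} has a solution $v$ on $(0,r_0]$ with
\[
X\asymp Y\asymp\min\{(r/\eps)^\mu,1\},\qquad|Dv|\le CW(r/\eps),\qquad|z_1|\le Cr^2W(r/\eps).
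\]
The value $(v,Dv)(r_0)$ depends continuously on $(\eps,b)$, and uniformly in $b$,
\begin{equation}\label{inner}
(v-\one,Dv)(r_0)=\eps^{\kappa/2}\big(\Theta_{\eps,b}(r_0)+o(1)\big)\qquad\mbox{as }\eps\to0.
\end{equation}
\end{lem}

\begin{proof}
In this proof $Q$ and $W$ stand for $Q(\cdot/\eps)$ and $W(\cdot/\eps)$, and $C$ does not depend on $r_0\le1$, $\eps$ or $b$. Let $e_0$ be $\eps^{\kappa/2}$ times the component $z_2$ of $\Theta_{\eps,b}(r_0)$. Then $|e_0|\le C\eps^{\kappa/2}r_0^{2-\kappa/2}$.

We seek $v=Q+\varphi$ with $\varphi\in C^1((0,r_0])$ in the unit ball of the norm
\[
\|\varphi\|:=\sup_{0<r\le r_0}\frac{|\varphi|+|D\varphi|}{(r+\eps)W}.
\]
For small $r_0$, every such $v$ has components comparable to those of $Q$, and $|Dv|\le CW$. We solve the second equation in \eqref{ode} by
\[
z_1:=\frac{r^\gamma}2\int_0^r\rho^{2-\gamma}DX\,\frac{d\rho}\rho,\qquad z_2:=\Big(\frac r{r_0}\Big)^\mu e_0-\frac{r^\mu}2\int_r^{r_0}\rho^{2-\mu}DY\,\frac{d\rho}\rho.
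\]
Since $2-\gamma-\frac\kappa2>0>2-\mu-\frac\kappa2$, we have $|z_1|\le Cr^2W$ and $|z_2|\le C(r+\eps)^2W$. Because $\mu+\kappa=3$,
\[
(D-\cN'(Q))\Big(0,\frac{z_2}3\Big)=\Big(\frac{\mu q}3Q_1Q_2^{q-1}z_2,\ z_2+\frac{r^2}6DY\Big).
\]
The first equation in \eqref{ode} therefore holds if
\begin{equation}\label{fix}
\varphi=\Big(0,\frac{z_2}3\Big)+\int_0^rE\Big(\frac r\eps,\frac\rho\eps\Big)f(\rho)\frac{d\rho}\rho,
\end{equation}
where
\[
f:=\cN(Q+\varphi)-\cN(Q)-\cN'(Q)\varphi+\Big(z_1-\frac{\mu q}3Q_1Q_2^{q-1}z_2,\ -\frac{r^2}6DY\Big).
\]
The Taylor remainder in $f$ is at most $C(r+\eps)^2W^{1+q}$. Since $\mu q>1$, we have $W^q+Q_1Q_2^{q-1}\le C\min\{r/\eps,1\}$. Hence $|f|\le Cr(r+\eps)W$, and by Lemma \ref{L9} the right side of \eqref{fix} has norm at most $Cr_0$. The same estimates for differences give the Lipschitz constant $Cr_0$. We fix $r_0$ so small that \eqref{fix} defines a contraction of the unit ball, and that the component $z_2$ of $\Theta_\mu(r_0)$ is nonzero. Continuous dependence on $(\eps,b)$ follows from uniqueness of the fixed point, the Arzel\`a-Ascoli theorem and dominated convergence.

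It suffices to prove \eqref{inner} along sequences $\eps\to0$ for which $\eps^{-i\omega}\to e^{i\theta}$ and $b\to b_*$. For $r\ge\eps$ the functions $\eps^{-\kappa/2}(v-\one,Dv)$ are bounded by $Cr^{-\kappa/2}$. A subsequence thus converges locally uniformly on $(0,r_0]$ to a solution $\tilde\Theta=(\tilde v,\tilde w)$ of \eqref{lin}. By \eqref{Q} and the above bounds,
\[
\tilde\Theta=O(r^{-\kappa/2}),\qquad\tilde z_1=O(r^{2-\kappa/2}),\qquad\tilde v=\re(e^{i\theta}r^\lambda v_0)+O(r^{1-\kappa/2}).
\]
The first two relations and \eqref{Xi} give $\tilde\Theta\in\ker\Xi$. The third then shows that $\tilde\Theta=\re(e^{i\theta}\Theta_\lambda)+b'\Theta_\mu$ for some $b'$. Finally, $z_2(r_0)=e_0$ forces $b'=b_*$.
\end{proof}

The oscillation in \eqref{inner} now allows us to match the two families.

\begin{proof}[Proof of Proposition \ref{P}]
By Lemma \ref{L8}, there is a linear map $\pi=(\pi_1,\pi_2)$ from the real solution space of \eqref{lin} onto $\R^2$ with kernel $\cT$ and $\pi\Theta_\mu=(1,0)$. The functional $\pi_2$ cannot vanish on both $\re\Theta_\lambda$ and $\operatorname{Im}\Theta_\lambda$, since then $\cT\subset\ker\pi_2=\ker\Xi$. Hence
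\[
\pi_2\re(\eps^{-i\omega}\Theta_\lambda)=a_1\cos(\omega\ln\eps+\theta_1)\qquad\mbox{with }a_1>0.
\]
Fix $b_0>\max_\theta|\pi_1\re(e^{i\theta}\Theta_\lambda)|$, and take $r_0$ from Lemma \ref{L10}. Near $(\one,0)$, $\mathcal M$ is the zero set of a $C^1$ map $\Psi$ with values in $\R^2$ such that $\Psi'(\one,0)\Theta(r_0)=\pi\Theta$ for all solutions $\Theta$ of \eqref{lin}. By \eqref{inner},
\[
\eps^{-\kappa/2}\Psi\big((v,Dv)(r_0)\big)=\Big(b+\pi_1\re(\eps^{-i\omega}\Theta_\lambda),\ a_1\cos(\omega\ln\eps+\theta_1)\Big)+o(1).
\]
Let $\eps_1<\eps_2$ be small consecutive extremal points of the cosine. On $[\eps_1,\eps_2]\times[-b_0,b_0]$, the first component has opposite signs for $b=\pm b_0$, and the second has opposite signs for $\eps=\eps_1$ and $\eps=\eps_2$. The Poincar\'e-Miranda theorem provides a zero.

We thus obtain a solution of \eqref{ode} on $(0,\infty)$ with $X\asymp Y\asymp\min\{r^\mu,1\}$ and $|Dv|\le C\min\{r^\mu,r^{-1}\}$. The functions in \eqref{sub} have the asserted size. Moreover, $U$ is Lipschitz near the origin, because $D(r^{-\mu}X)=r^{-\mu}(z_1-\mu XY^q)=O(r)$ there. For $x\ne0$ the first equation in \eqref{lim} holds. The expression $\bar c_t-\Delta\bar c-\bar n$ is independent of $x\neq0$ and tends to zero as $|x|\to\infty$, so the second holds as well. All fluxes are bounded near $x=0$, and hence \eqref{lim} holds across the origin.
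\end{proof}

\section{Blow-up in \eqref{0} without symmetry. Proof of Theorem \ref{T2}}\label{S4}

We shift the variables so that $x_0=0$ and the time interval is $[-T,0)$. For $t<0$ let
\[
\ell:=\sqrt{|t|},\qquad\rho=\rho(x,t):=\sqrt{|x|^2+|t|},\qquad\varpi:=(\rho/|x|)^{3/4},\qquad\delta:=\gamma-1\in(0,1).
\]
Let $h(p):=F(|p|^2)p$. By \eqref{F2} there is $\delta_1\in(0,q)$ such that
\begin{equation}\label{hh}
|h(p)-h_0(p)|\le C(1+|p|)^{q-\delta_1}\qquad\mbox{for all }p\in\R^3.
\end{equation}
For perturbations $Z=(\phi,\psi)$ of $(\bar n,\bar c)$, and for sources consisting of a vector field $f$ and a function $g$, we use the pointwise quantities
\[
[Z]:=\rho^{\gamma+1}|\phi|+\rho^{\gamma-1}|\psi|+\rho^\gamma|\na\psi|,\qquad\{f,g\}:=\rho^{\gamma+1}\varpi^{-1}|f|+\rho^\gamma|g|.
\]

\subsection{The linearized problem in the whole space}

Let $\cB Z:=\phi\,h_0(\na\bar c)+\bar n\,h_0'(\na\bar c)\na\psi$. By Proposition \ref{P} we have $|h_0(\na\bar c)|\le C/\rho$ and $|h_0'(\na\bar c)|\le C\rho^{\gamma-1}(\rho/|x|)^\alpha$. Therefore
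\begin{equation}\label{coup}
\{\cB Z,\phi\}\le C[Z]/\rho.
\end{equation}
We consider mild solutions of
\begin{equation}\label{LP}
\phi_t=\Delta\phi-\na\cdot(\cB Z+f),\qquad\psi_t=\Delta\psi+\phi+g\qquad\mbox{in }\R^3\times(-\infty,0),
\end{equation}
that is, functions that satisfy Duhamel's formula between any two negative times.

\begin{lem}\label{L11}
There are $\sigma>0$ with $2\sigma<\min\{\delta,\delta_1,1-\frac\gamma2,\frac14\}$ and $C_*>0$ such that the following holds. If $\{f,g\}\le\ell^{\sigma-1}$, then \eqref{LP} has exactly one solution for which $\rho^{-\sigma}[Z]$ is bounded, and this solution satisfies $[Z]\le C_*\rho^\sigma$. If a sequence of such sources converges in the sense of distributions, then $\phi$, $\psi$ and $\na\psi$ converge locally uniformly to the corresponding functions for the limit.
\end{lem}

\begin{proof}
{\it Step 1: Heat estimates.} Let $s<t<0$, so that $t-s\le|s|$. We have
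\[
\Big(\frac{\rho(y,s)}{\rho(x,s)}\Big)^{\pm1}\le1+\frac{|x-y|}{\sqrt{t-s}}\qquad\mbox{and}\qquad\varpi(y,s)\le1+|s|^{3/8}|y|^{-3/4}.
\]
For $b\in\R$ and $j\in\{0,1\}$, the Gauss kernel $G$ therefore satisfies
\[
\int|\na^jG(x-y,t-s)|\,\rho(y,s)^b\,dy\le C(t-s)^{-j/2}\rho(x,s)^b.
\]
An additional factor $\varpi(y,s)$ in the integral costs a factor $C(|s|/(t-s))^{3/8}$.

Now let $Z$ solve $\phi_t=\Delta\phi-\na\cdot\tilde f$ and $\psi_t=\Delta\psi+\tilde g$ for $t>t'$. Suppose that $[Z]\le a\rho^\delta$ at time $t'$ and that $\{\tilde f,\tilde g\}\le\beta(t)\rho^b$. All exponents in $[Z]$ are at least $\delta$, and $\rho(x,t)\le\rho(x,s)$. Hence
\begin{equation}\label{duh}
[Z](x,t)\le Ca\rho(x,t)^\delta+C\int_{t'}^t(t-s)^{-\frac78}|s|^{\frac38}\beta(s)\rho(x,s)^b\Big(\frac{\rho(x,t)}{\rho(x,s)}\Big)^\delta ds.
\end{equation}
Since $\varpi(\cdot,s)\in L^p_{loc}$ for some $p>3$, the contributions of the sources to $\phi$, $\psi$ and $\na\psi$ also satisfy local H\"older estimates.

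{\it Step 2: The time-step operator.} Let $\mathcal X$ be the Banach space of pairs $(\phi,\psi)\in C^0(\R^3)\times C^1(\R^3)$ with finite norm $\sup(\langle y\rangle^2|\phi|+|\psi|+\langle y\rangle|\na\psi|)$. For $k\in\mathbb Z$ let $t_k:=-4^{-k}$ and
\[
Z_k(y):=\big(2^{-k(\gamma+1)}\phi,\ 2^{-k(\gamma-1)}\psi\big)(2^{-k}y,t_k),
\]
so that $\|Z_k\|_{\mathcal X}=2^{-k\delta}\sup_x(\rho^{-\delta}[Z])(x,t_k)$. By \eqref{coup}, \eqref{duh} and Picard iteration, the initial value problem for \eqref{LP} on $[t_k,t_{k+1}]$ is uniquely solvable in the class where $\rho^{-\delta}[Z]$ is bounded. By scale invariance, \eqref{LP} amounts to a recursion
\begin{equation}\label{rec}
Z_{k+1}=SZ_k+R_k,\qquad\|R_k\|_{\mathcal X}\le C2^{-k\sigma},
\end{equation}
with a bounded operator $S$ on $\mathcal X$ that depends neither on $k$ nor on $\sigma$.

Let $S_0$ be the corresponding operator for two uncoupled heat equations. By \eqref{duh}, $\|S_0^k\|\le C2^{-k\delta}$ for $k\ge0$. The operator $S-S_0$ is compact: it gains local H\"older regularity, and by \eqref{coup} and \eqref{duh} with $b=\delta-1$ it gains a factor $\langle y\rangle^{-1}$. By the analytic Fredholm theorem, the spectrum of $S$ outside the closed disc of radius $2^{-\delta}$ is at most countable. We can thus choose $\sigma$ as required and such that the circle of radius $2^{-\sigma}$ does not meet the spectrum.

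Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle. Then
\[
Z_k:=\sum_{i<k}S^{k-1-i}\Pi_-R_i-\sum_{i\ge k}S^{k-1-i}\Pi_+R_i,\qquad k\in\mathbb Z,
\]
satisfies \eqref{rec} and $\|Z_k\|_{\mathcal X}\le C2^{-k\sigma}$, and it is the only solution with such a bound. We obtain a solution of \eqref{LP} with $[Z]\le C\ell^{\sigma-\delta}\rho^\delta$. Since $\rho^\sigma\le\ell^{\sigma-\delta}\rho^\delta$, the uniqueness claim follows as well.

{\it Step 3: The pointwise bound.} By \eqref{coup}, $\{\cB Z+f,\phi+g\}\le C\ell^{\sigma-1}$. We apply \eqref{duh} with $b=0$ and $a=C|t'|^{(\sigma-\delta)/2}$, and let $t'\to-\infty$. Using $|s|\ge t-s$ and $\rho(x,s)^2=\rho(x,t)^2+t-s$, we get
\[
[Z]\le C\int_0^\infty\tau^{\frac\sigma2-1}\Big(1+\frac\tau{\rho^2}\Big)^{-\frac\delta2}d\tau=C_*\rho^\sigma.
\]
For a convergent sequence of sources, the solutions are relatively compact for locally uniform convergence by Step 1. Every limit solves \eqref{LP} for the limit source and obeys the same bound. The last claim therefore follows from uniqueness.
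\end{proof}

\subsection{The fluid}

The condition $\alpha<\frac12$, that is $\gamma<2$, makes the velocity small compared with the diffusive speed $\ell^{-1}$.

\begin{lem}\label{L12}
Let $K>0$, and let $T$ be sufficiently small in dependence on $K$, $\Om$, $\Phi$ and $u_0$. Whenever $|n|\le K\rho^{-\gamma-1}$ in $\Om\times(-T,0)$, the fluid equation in \eqref{0} has a unique mild solution with $u(\cdot,-T)=u_0$ and $\|u(\cdot,t)\|_{L^\infty}\le\ell^{-\gamma/2}$. Pointwise convergence of such $n$ implies pointwise convergence of $u$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the Helmholtz projection. The $L^p$ theory of the Stokes semigroup (\cite{Giga,GM}) and Sobolev embeddings give, for $t\le1$, $p\in(\frac32,\infty)$ and $\eps'>0$,
\[
\|e^{-tA}\mathcal P\varphi\|_{L^\infty}\le Ct^{-\frac3{2p}}\|\varphi\|_{L^p},\qquad\|e^{-tA}\mathcal P\na\cdot\varphi\|_{L^\infty}\le Ct^{-\frac12-\eps'}\|\varphi\|_{L^\infty}.
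\]
Also $\|e^{-tA}u_0\|_{L^\infty}\le C$. We take $\frac3p=1+\frac\gamma2<2$, so that $\|n(\cdot,t)\|_{L^p}\le C\ell^{-\gamma/2}$, and $\eps':=\frac\kappa8$. In the norm $\|u\|:=\sup_t\ell^{\gamma/2}\|u(\cdot,t)\|_{L^\infty}$, the right side of Duhamel's formula is then at most
\[
CT^{\frac\gamma4}+CT^{\frac\kappa4}+CT^{\frac\kappa8}\|u\|^2.
\]
For the convective term we used $|s|^{-\gamma/2}\le|t|^{-\gamma/4}(t-s)^{-\gamma/4}$. The same computation for differences shows that for small $T$ we have a contraction of the unit ball. Pointwise convergence of $n$ implies uniform convergence of the forcing integral on each interval $[-T,-T']$ with $T'>0$. The contraction estimate on this interval gives the last claim.
\end{proof}

\subsection{The nonlinear problem}

We now choose the sources in \eqref{LP} so that they reproduce all the terms neglected so far.

\begin{proof}[Proof of Theorem \ref{T2}]
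Let $\mathcal K$ be the set of measurable $(f,g)$ on $\Om\times(-T,0)$ with $\{f,g\}\le\ell^{\sigma-1}$, extended by zero. With the weak-$*$ topology of the corresponding weighted $L^\infty$ space, $\mathcal K$ is convex, compact and metrizable. For $(f,g)\in\mathcal K$ we take $Z$ from Lemma \ref{L11} and put
\[
n^*:=\bar n+\phi,\qquad c^*:=\bar c+\psi,\qquad J:=\bar nh_0(\na\bar c)+\cB Z+f.
\]
Then $n^*_t=\Delta n^*-\na\cdot J$ and $c^*_t=\Delta c^*+n^*+g$ in $\R^3\times(-T,0)$.

{\it Step 1: Initial data.} Let $R>0$ be small with $B_{3R}\subset\Om$, and let $T\le R^2$. Choose $\chi\in C_0^\infty(B_{2R};[0,1])$ with $\chi=1$ in $B_R$ and $|\na\chi|\le2/R$. Define
\[
\tilde n_0:=\chi n^*(\cdot,-T)+\Big(1-\frac{\io\chi n^*(\cdot,-T)}{\io n_0}\Big)n_0,\qquad\tilde c_0:=\chi c^*(\cdot,-T)+c_0.
\]
In $B_{2R}\times[-T,0)$ we have $[Z]\le C_*(3R)^\sigma$. For small $R$, Proposition \ref{P} thus shows that there
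\[
0\le n^*\le C|x|^{-\gamma-1},\qquad0\le c^*\le C|x|^{1-\gamma},\qquad|\na c^*|\le C|x|^{-\gamma}.
\]
We can therefore fix $R$ such that $\tilde n_0$ and $\tilde c_0$ satisfy \eqref{init} and \eqref{close} for all $T\le R^2$ and all $(f,g)\in\mathcal K$. From now on, constants may depend on $R$, but not on $T$ or $(f,g)$.

{\it Step 2: Passage to $\Om$.} Let $n$ and $c$ be the mild solutions of
\[
n_t=\Delta n-\na\cdot J,\qquad c_t=\Delta c+n^*+g\qquad\mbox{in }\Om\times(-T,0)
\]
with no-flux boundary conditions and initial data $\tilde n_0$ and $\tilde c_0$. Here $e^{t\Delta}\na\cdot J$ means $-\io\na_yK(\cdot,y,t)\cdot J(y)\,dy$, with the Neumann kernel $K$. Then
\begin{align*}
(\partial_t-\Delta)(n-\chi n^*)&=-\na\cdot\big((1-\chi)J-2n^*\na\chi\big)-J\cdot\na\chi-n^*\Delta\chi,\\
(\partial_t-\Delta)(c-\chi c^*)&=(1-\chi)(n^*+g)+2\na\chi\cdot\na c^*+c^*\Delta\chi.
\end{align*}
All fluxes and sources on the right vanish in $B_R$, and so they are bounded by $C\ell^{\sigma-1}$. We use \eqref{gauss}, the boundedness of $e^{t\Delta}$ on $W^{1,\infty}(\Om)$, and $\int_{-T}^t(t-s)^{-1/2}|s|^{(\sigma-1)/2}ds\le C$. This bounds $n-\chi n^*$ in $L^\infty$ and $c-\chi c^*$ in $W^{1,\infty}$. Since $n^*$, $c^*$ and $\na c^*$ are bounded in $\Om\setminus B_R$, we obtain
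\begin{equation}\label{out}
|n-n^*|+|c-c^*|+|\na c-\na c^*|\le C\qquad\mbox{in }\Om\times(-T,0).
\end{equation}
Consequently $\tilde Z=(\tilde\phi,\tilde\psi):=(n-\bar n,c-\bar c)$ satisfies
\begin{equation}\label{Zt}
[\tilde Z-Z]\le C\rho^\delta\qquad\mbox{and}\qquad[\tilde Z]\le C\rho^\sigma\qquad\mbox{in }\Om\times(-T,0).
\end{equation}
In particular $[(n,c)]\le C$. For small $T$, Lemma \ref{L12} thus associates a velocity $u$ with $n$.

{\it Step 3: The fixed point.} In $\Om\times(-T,0)$ we define
\[
\hat f:=nh(\na c)+nu-\bar nh_0(\na\bar c)-\cB Z,\qquad\hat g:=n-n^*-c-u\cdot\na c.
\]
By \eqref{out} and Lemma \ref{L12}, $\{nu,\hat g\}\le C\ell^{-\gamma/2}$. The rest of $\hat f$ is
\begin{align*}
&n(h-h_0)(\na c)+\cB(\tilde Z-Z)+\tilde\phi\big(h_0(\na c)-h_0(\na\bar c)\big)\\
&\qquad+\bar n\big(h_0(\na c)-h_0(\na\bar c)-h_0'(\na\bar c)\na\tilde\psi\big).
\end{align*}
Distinguishing the cases $|p'|\le|p|/2$ and $|p'|>|p|/2$, one sees that for $p\ne0$,
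\[
|h_0(p+p')-h_0(p)|\le C|p'|^q,\qquad|h_0(p+p')-h_0(p)-h_0'(p)p'|\le C|p|^{-\alpha-\frac14}|p'|^{\frac54}.
\]
We combine this with \eqref{hh}, \eqref{coup}, \eqref{Zt} and the inequality $\alpha+\frac14<\frac34$. After multiplication by $\rho^{\gamma+1}\varpi^{-1}$, the four terms above are bounded by multiples of
\[
\rho^{\gamma\delta_1-1},\qquad\rho^{\delta-1},\qquad\rho^{(1+q)\sigma-1},\qquad\rho^{\frac54\sigma-1},
\]
respectively. Since $\ell\le\rho\le C$, our choice of $\sigma$ gives
\[
\{\hat f,\hat g\}\le C\ell^{\frac54\sigma-1}\le CT^{\frac\sigma8}\ell^{\sigma-1}.
\]
For small $T$, the map $(f,g)\mapsto(\hat f,\hat g)$ therefore sends $\mathcal K$ into itself.

This map is continuous. Indeed, if $(f,g)$ converges in $\mathcal K$, then by Lemma \ref{L11} the functions $\phi$, $\psi$, $\na\psi$ and the initial data converge locally uniformly. The kernel representations show that $n$, $c$ and $\na c$ converge pointwise, and so does $u$ by Lemma \ref{L12}. Hence $(\hat f,\hat g)$ converges almost everywhere, and thus in $\mathcal K$. The Schauder-Tychonoff theorem provides a fixed point.

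{\it Step 4: Blow-up.} At the fixed point, $J=nh(\na c)+nu$ and $n^*+g=n-c-u\cdot\na c$. So $(n,c,u)$ is a mild solution of \eqref{0} for which $n$, $c$, $\na c$ and $u$ are bounded on $[-T,-T']$ for each $T'>0$. Since $h$ is locally Lipschitz, such solutions are unique by the singular Gronwall lemma. Thus $(n,c,u)$ coincides with the classical solution as long as both exist.

On $[-T,-T']$ we have $\|(u\cdot\na)u\|_{L^2}\le C(T')\|A^\vartheta u\|_{L^2}$, and another application of Gronwall's lemma bounds $\|A^\vartheta u\|_{L^2}$ there. By \eqref{ext}, the classical solution exists on all of $[-T,0)$. Now \eqref{Zt} gives \eqref{asy}. In particular $n(0,t)\to\infty$ as $t\nearrow0$, so that $\tm=T$ in the original time variable.

{\it Step 5: The velocity.} Suppose that $\|u(\cdot,t)\|_{L^\infty}=o(\ell^{1-\gamma})$ as $t\nearrow0$. Let $\varphi\in C_0^\infty(\R^3\times(-2,-1);\R^3)$ be solenoidal, and test the fluid equation with $\varphi(x/r,t/r^2)$ for small $r$. The linear terms in $u$ contribute $o(r^{4-\gamma})$. The convective term contributes $o(r^{6-2\gamma})$, which is also $o(r^{4-\gamma})$. By \eqref{Zt}, the force contributes
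\[
r^{4-\gamma}\Big(\iint\bar n\,\na\Phi(0)\cdot\varphi+o(1)\Big).
\]
Hence $\bar n\na\Phi(0)$ is curl-free for $t\in(-2,-1)$. If $\na\Phi(0)\ne0$, then $U$ is constant on the planes orthogonal to $\na\Phi(0)$. This is impossible, because $U$ is positive and decays at infinity. This proves \eqref{ublow}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BDPM} F.~Buseghin, J.~D\'avila, M.~del Pino, M.~Musso: Existence of finite time blow-up in Keller-Segel system. arXiv:2312.01475.
\bibitem{CS} T.~Cie\'slak, C.~Stinner: Finite-time blowup and global-in-time unbounded solutions to a parabolic-parabolic quasilinear Keller-Segel system in higher dimensions. J.~Differential Equations 252 (2012), 5832--5851.
\bibitem{CRS} C.~Collot, P.~Rapha\"el, J.~Szeftel: On the stability of type I blow up for the energy super critical heat equation. Mem.~Amer.~Math.~Soc.~260 (2019).
\bibitem{EI} S.D.~Eidel'man, S.D.~Ivasishen: Investigation of the Green matrix for a homogeneous parabolic boundary value problem. Trans.~Moscow Math.~Soc.~23 (1970).
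\bibitem{Giga} Y.~Giga: Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier-Stokes system. J.~Differential Equations 62 (1986), 186--212.
\bibitem{GM} Y.~Giga, T.~Miyakawa: Solutions in $L_r$ of the Navier-Stokes initial value problem. Arch.~Ration.~Mech.~Anal.~89 (1985), 267--281.
\bibitem{HMV} M.A.~Herrero, E.~Medina, J.J.L.~Vel\'azquez: Self-similar blow-up for a reaction-diffusion system. J.~Comput.~Appl.~Math.~97 (1998), 99--119.
\bibitem{JL} W.~J\"ager, S.~Luckhaus: On explosions of solutions to a system of partial differential equations modelling chemotaxis. Trans.~Amer.~Math.~Soc.~329 (1992), 819--824.
\bibitem{LZ} Z.~Li, T.~Zhou: Finite-time blowup for Keller-Segel-Navier-Stokes system in three dimensions. Comm.~Math.~Phys.~406 (2025), Article 186.
\bibitem{LinZ} K.~Lin, W.~Zhang: Finite-time blow-up criterion for the fully parabolic Keller-Segel system in higher dimension. arXiv:2612.01090.
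\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, J.~Szeftel: On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations. Invent.~Math.~227 (2022), 247--413.
\bibitem{NT} M.~Negreanu, J.I.~Tello: On a parabolic-elliptic system with gradient dependent chemotactic coefficient. J.~Differential Equations 265 (2018), 733--751.
\bibitem{NWZ} V.T.~Nguyen, Z.-A.~Wang, K.~Zhang: Infinitely many self-similar blow-up profiles for the Keller-Segel system in dimensions 3 to 9. arXiv:2503.02263.
\bibitem{Tello} J.I.~Tello: Blow up of solutions for a parabolic-elliptic chemotaxis system with gradient dependent chemotactic coefficient. Comm.~Partial Differential Equations 47 (2022), 307--345.
\bibitem{WinLog} M.~Winkler: Boundedness in the higher-dimensional parabolic-parabolic chemotaxis system with logistic source. Comm.~Partial Differential Equations 35 (2010), 1516--1537.
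\bibitem{WinCPDE} M.~Winkler: Global large-data solutions in a chemotaxis-(Navier-)Stokes system modeling cellular swimming in fluid drops. Comm.~Partial Differential Equations 37 (2012), 319--351.
\bibitem{WinJMPA} M.~Winkler: Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system. J.~Math.~Pures Appl.~100 (2013), 748--767.
\bibitem{Win} M.~Winkler: Conditional estimates in three-dimensional chemotaxis-Stokes systems and application to a Keller-Segel-fluid model accounting for gradient-dependent flux limitation. arXiv:2009.07074.
\bibitem{WinCrit} M.~Winkler: A critical blow-up exponent for flux limitation in a Keller-Segel system. arXiv:2010.01553.
\bibitem{YL} J.~Yan, Y.~Li: Existence and boundedness of solutions for a Keller-Segel system with gradient dependent chemotactic sensitivity. Electron.~J.~Differential Equations (2020), No.~122.
\bibitem{ZL} Y.~Zhou, C.~Liu: Boundedness and blow-up for a quasilinear Keller-Segel system with flux limitation and indirect signal production. arXiv:2607.07130.
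\end{thebibliography}
\end{document}
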